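# A short proof of the operator-norm homogenisation estimate for the Maxwell system on periodic singular structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a periodic Borel measure on $\mathbb R^3$ and its $\varepsilon$-periodic rescalings, we give a short proof of the $O(\varepsilon)$ norm-resolvent estimate of Cherednichenko and D'Onofrio for the operator $\operatorname{curl}A(\cdot/\varepsilon)\operatorname{curl}$. We insert the first-order approximation into the Floquet fibre problem and observe that the leading part of the residual is orthogonal to constants and to quasiperiodic gradients. One energy estimate then controls both the magnetic field and the electric displacement. No second-order corrector, flux potential or perturbation theory is used. The argument also works under a weaker Poincaré-type inequality than the original one. We show that the weaker inequality holds for a union of three orthogonal planes, while the original one does not.

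## 1. Introduction

Operator-norm estimates in periodic homogenisation bound the error uniformly over all square-integrable data. For the Maxwell system with the Lebesgue measure, estimates of the sharp order go back to Birman and Suslina [1, 2], who used analytic perturbation theory at the bottom of the spectrum.

Cherednichenko and D'Onofrio [4], following their study of the scalar case [3], posed the problem for periodic Borel measures that satisfy a Poincaré-type inequality. Their proof expands the solution of each fibre problem to second order. It adjusts the first corrector by a matrix depending on the quasimomentum and defines the second corrector by a nonlocal problem. The latter is estimated with the help of another auxiliary problem, after which the remainder is bounded. The scheme is developed further in [5].

Several other methods avoid analytic perturbation theory. Cooper and Waurick [7] use a block decomposition of the fibre operators, which yields homogenised coefficients that depend on the quasimomentum and are then compared with the classical ones. An abstract variational scheme for degenerating problems is given in [6]. The recent memoir [8] lifts the problem to a two-scale space and uses antiderivatives of the residual.

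The proof below is closest to two earlier ideas. The first is that of Zhikov and Pastukhova [11, 12], who obtain operator estimates from the first-order approximation and an energy inequality, using flux potentials and a shift or smoothing. The second is that of Senik [9], who treats strongly elliptic operators on the Floquet fibres by a resolvent identity and the Poincaré inequality. Our contribution is to show that an argument of this kind is unaffected by the infinite-dimensional kernel of curl and by the measure.

We now describe the problem. Let $Q=[0,1)^3$ and $Q'=[-\pi,\pi)^3$. Let $\mu$ be a $Q$-periodic Borel measure with $\mu(Q)=1$, and set $\mu^\varepsilon(B)=\varepsilon^3\mu(\varepsilon^{-1}B)$. Let $A$ be a $\mu$-measurable, $Q$-periodic, real symmetric matrix function with $\alpha I\le A\le\beta I$, where $\alpha>0$. Given $f\in L^2(\mathbb R^3,d\mu^\varepsilon;\mathbb C^3)$ orthogonal to $\nabla C_0^\infty(\mathbb R^3)$, consider
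$$
\operatorname{curl}\bigl(A(\cdot/\varepsilon)\operatorname{curl}u^\varepsilon\bigr)+u^\varepsilon=f. \tag{1.1}
$$
The equation is understood weakly with respect to $\mu^\varepsilon$, in the closure of the set of pairs $(\phi,\operatorname{curl}\phi)$, $\phi\in[C_0^\infty(\mathbb R^3)]^3$.

Our main result, Theorem 5.3, contains the main theorem [4, Theorem 5.2] and the displacement estimate [4, Theorem 7.1]. Theorem 5.4 contains the whole-space estimate [4, Theorem 5.4]. No result of [4] is used.

One point about the hypotheses should be made at the outset. The statement in [4] involves the inverse of a homogenised matrix. We show that the existence of this inverse, together with the Poincaré inequality as formulated in [4], forces $\mu$ to be the Lebesgue measure. We therefore prove the theorem under weaker hypotheses, which do admit singular measures.

Throughout, $a\cdot b=\sum_j a_j\overline{b_j}$ and $e_\kappa(y)=\exp(i\kappa\cdot y)$. We write $L^2=L^2(Q,d\mu;\mathbb C^3)$, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and identify $\mathbb C^3$ with the constant fields. Integrals over $Q$ are taken with respect to $\mu$, and $C_\#^\infty$ denotes the smooth $Q$-periodic functions.

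Sections 2–4 fix the setting, Section 5 states the results, and Section 6 proves the main estimate. The remaining parts are supplements: Section 7 treats non-invertible homogenised matrices, and the Appendix verifies our hypotheses for a singular measure.

## 2. Sobolev spaces of quasiperiodic functions

Following the approach of [10, 4], let $W$ be the closure of $\{(\phi,\operatorname{curl}\phi):\phi\in[C_\#^\infty]^3\}$ in $L^2\oplus L^2$. We denote an element of $W$ by its first component $v$ and write $\operatorname{curl}v$ for the second. The second component is part of the data, since the first need not determine it. For $\kappa\in\mathbb R^3$, set
$$
\nabla_\kappa\psi=\nabla\psi+i\kappa\psi,\qquad \operatorname{curl}_\kappa v=\operatorname{curl}v+i\kappa\times v .
$$
The pairs $(e_\kappa v,e_\kappa\operatorname{curl}_\kappa v)$, $v\in W$, form the quasiperiodic space $H^1_{\operatorname{curl},\kappa}$ of [4].

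Let $G_\kappa$ be the closure in $L^2$ of $\{\nabla_\kappa\psi:\psi\in C_\#^\infty,\ \int_Q\psi=0\}$. Since $\operatorname{curl}_\kappa\nabla_\kappa\psi=0$ for smooth $\psi$, we may regard each $g\in G_\kappa$ and each $d\in\mathbb C^3$ as an element of $W$, with
$$
\operatorname{curl}_\kappa g=0,\qquad \operatorname{curl}_\kappa d=i\kappa\times d. \tag{2.1}
$$

For $\varepsilon>0$ and $\theta\in\mathbb R^3$, we write
$$
\kappa=\varepsilon\theta,\qquad Tv=\varepsilon^{-1}\operatorname{curl}_\kappa v=\varepsilon^{-1}\operatorname{curl}v+i\theta\times v .
$$
The form $b(u,v)=(ATu,Tv)+(u,v)$ is an equivalent inner product on $W$. Hence, for each $F\in L^2$, the *fibre problem*
$$
b(u_\theta^\varepsilon,v)=(F,v)\qquad\forall v\in W \tag{2.2}
$$
has a unique solution $u^\varepsilon_\theta\in W$. It represents the magnetic field, and $Tu^\varepsilon_\theta$ represents the electric displacement. In [4] the field $F$ is solenoidal, that is, orthogonal to $\nabla_\kappa C_\#^\infty$. We only require $F\perp G_\kappa$.

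## 3. Floquet transform

This standard reduction is needed only for Theorem 5.4. For compactly supported $h\in L^2(\mathbb R^3,d\mu^\varepsilon)$, put
$$
h_\theta(y)=\frac{\varepsilon^3}{(2\pi)^{3/2}}\sum_{k\in\mathbb Z^3}h\bigl(\varepsilon(y+k)\bigr)e^{-i\varepsilon\theta\cdot(y+k)},\qquad\theta\in\varepsilon^{-1}Q'.
$$
By Parseval's identity in $\theta$ for each fixed $y$, this map extends to a unitary operator onto $L^2(\varepsilon^{-1}Q'\times Q,d\theta\times d\mu)$. Its inverse is
$$
h(x)=(2\pi)^{-3/2}\int_{\varepsilon^{-1}Q'}e^{i\theta\cdot x}h_\theta(x/\varepsilon)\,d\theta. \tag{3.1}
$$

**Proposition 3.1.** *For almost every $\theta$, one has $f_\theta\perp G_{\varepsilon\theta}$, and the transform of the solution to (1.1) solves (2.2) with $F=f_\theta$.*

*Proof.* For $\phi\in[C_0^\infty(\mathbb R^3)]^3$ one has $(\operatorname{curl}\phi)_\theta=T\phi_\theta$. Approximate $(u^\varepsilon,\operatorname{curl}u^\varepsilon)$ by such fields and pass to a subsequence whose transforms converge for almost every $\theta$. This makes $(u^\varepsilon)_\theta$ an element of $W$ with $T(u^\varepsilon)_\theta=(\operatorname{curl}u^\varepsilon)_\theta$.

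Let $\chi$ be smooth and supported in the interior of $\varepsilon^{-1}Q'$, and let $\phi$ be a vector trigonometric polynomial. By (3.1), the field with transform $\chi(\theta)\phi(y)$ belongs to the Schwartz class, and its curl has transform $\chi T\phi$. A cut-off argument shows that it is an admissible test function in (1.1). As $\chi$ is arbitrary, (2.2) holds with $v=\phi$ for almost every $\theta$, and countably many such $\phi$ are dense in $W$. The same argument with scalar test functions gives $f_\theta\perp G_{\varepsilon\theta}$. ∎

## 4. Helmholtz projection and Poincaré-type inequality

Let $\Pi_\kappa$ be the orthogonal projection of $L^2$ onto $G_\kappa^\perp$, and define the matrix $M_\kappa$ by
$$
M_\kappa c=\int_Q\Pi_\kappa c,\qquad\text{so that}\qquad M_\kappa c\cdot d=(\Pi_\kappa c,\Pi_\kappa d),\qquad c,d\in\mathbb C^3.
$$
The potentials $\Phi_v$ and $\Psi_\kappa$ of [4] are defined by the equations for this projection, tested on functions of zero mean. Thus, in the notation of that paper,
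$$
\Pi_\kappa v=v-\overline e_\kappa\nabla(e_\kappa\Phi_v),\qquad \Pi_\kappa c=\bigl(\overline e_\kappa\nabla(e_\kappa\Psi_\kappa)+I\bigr)c,\qquad M_\kappa=M_\kappa^{\rm hom}.
$$
We shall not need the potentials themselves.

The hypothesis on the measure in [4, Assumption 4.2] reads
$$
\Bigl\|\Pi_\kappa v-\int_Q\Pi_\kappa v\Bigr\|\le C_{\rm P}\|\operatorname{curl}_\kappa v\|\qquad\forall\kappa\in Q',\ v\in W. \tag{4.1}
$$
The field on the left differs from $v$ by an element of the closed subspace $\mathbb C^3+G_\kappa$. Therefore (4.1) implies
$$
\operatorname{dist}(v,\mathbb C^3+G_\kappa)\le C_{\rm P}\|\operatorname{curl}_\kappa v\|\qquad\forall\kappa\in Q',\ v\in W, \tag{4.2}
$$
where the distance is taken in $L^2$.

## 5. Asymptotic approximation for $u_\theta^\varepsilon$

We begin with the cell problem.

**Proposition 5.1.** *Under (4.2), there is a linear map $N:\mathbb C^3\to W$ such that, for all $\xi\in\mathbb C^3$ and $v\in W$,*
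$$
\bigl(A(\xi+\operatorname{curl}N\xi),\operatorname{curl}v\bigr)=0,\qquad \|N\xi\|+\|\operatorname{curl}N\xi\|\le C(\alpha,\beta,C_{\rm P})|\xi|. \tag{5.1}
$$

*Proof.* Subtracting from $v\in W$ the nearest point of $\mathbb C^3+G_0$ does not change its curl. By (4.2), every $\eta\in\operatorname{curl}W$ is therefore the curl of some $w\in W$ with $\|w\|\le C_{\rm P}\|\eta\|$. Weak compactness then shows that $\operatorname{curl}W$ is closed in $L^2$.

For each coordinate vector $\xi$, let $\eta$ be the projection of $-\xi$ onto $\operatorname{curl}W$ in the inner product $(A\,\cdot,\cdot)$. Take the corresponding $w$ as $N\xi$, and extend by linearity. ∎

The identity in (5.1) determines $\operatorname{curl}N\xi$ uniquely. Hence the formula $A^{\rm hom}\xi=\int_QA(\xi+\operatorname{curl}N\xi)$ defines the same matrix as in [4]. By (5.1) it is Hermitian, and
$$
A^{\rm hom}\xi\cdot\xi=\bigl(A(\xi+\operatorname{curl}N\xi),\xi+\operatorname{curl}N\xi\bigr)\ge\alpha\|\xi+\operatorname{curl}N\xi\|^2. \tag{5.2}
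$$

The homogenised fibre problem is
$$
(\mathfrak A_\theta+M_{\varepsilon\theta})c=\int_QF,\qquad \mathfrak A_\theta c:=i\theta\times A^{\rm hom}(i\theta\times c). \tag{5.3}
$$
Here $\mathfrak A_\theta$ is the symbol of $\operatorname{curl}A^{\rm hom}\operatorname{curl}$. (The two factors $i$ are omitted in [4, (3.4)]; they appear in [5].) Since the matrix $i\theta\times$ is Hermitian and $F\perp G_\kappa$, equation (5.3) is equivalent to
$$
A^{\rm hom}(i\theta\times c)\cdot(i\theta\times d)+(\Pi_\kappa c,\Pi_\kappa d)=(F,\Pi_\kappa d)\qquad\forall d\in\mathbb C^3. \tag{5.4}
$$
It always has a solution. Indeed, its matrix is Hermitian, and every $d$ in the kernel satisfies $\Pi_\kappa d=0$.

In [4] the solution is defined as $(\mathfrak A_\theta+M_{\varepsilon\theta})^{-1}\int_QF$ for all $\theta\in\varepsilon^{-1}Q'$. At $\theta=0$ this presupposes that $M_0$ is invertible, which has the following consequence.

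**Lemma 5.2.** *Under (4.1), one has $\Pi_0c=M_0c$ for all $c\in\mathbb C^3$. If in addition $M_0$ is invertible, then $\mu$ is the Lebesgue measure, $\Pi_\kappa c=c$, $M_\kappa=I$, and $A^{\rm hom}\ge\alpha I$.*

*Proof.* The first claim is (4.1) with $\kappa=0$ and $v=c$. If $M_0$ is invertible, it shows that all constants are orthogonal to $G_0$, so $\int_Q\nabla\psi=0$ for all $\psi\in C_\#^\infty$. Taking $\psi=e_{2\pi k}$, $k\in\mathbb Z^3\setminus\{0\}$, we see that $\mu$ has the Fourier coefficients of the Lebesgue measure. All elements of $G_\kappa$ and of $\operatorname{curl}W$ then have zero mean. Together with (5.2), this gives the remaining claims. ∎

We can now state the main result.

**Theorem 5.3.** *Suppose that one of the following holds:*

*(a) the hypotheses of [4], namely (4.1) and the invertibility of $M_0$;*

*(b) the inequality (4.2) and $A^{\rm hom}\ge\gamma I$ for some $\gamma>0$.*

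*Then, for all $\varepsilon>0$, $\theta\in\varepsilon^{-1}Q'$ and $F\perp G_{\varepsilon\theta}$, the solution $u^\varepsilon_\theta$ of (2.2) and any solution $c^\varepsilon_\theta$ of (5.3) satisfy*
$$
\bigl\|u_\theta^\varepsilon-\Pi_{\varepsilon\theta}c_\theta^\varepsilon\bigr\|+\bigl\|Tu_\theta^\varepsilon-(I+\operatorname{curl}N)(i\theta\times c_\theta^\varepsilon)\bigr\|\le C\varepsilon\|F\|. \tag{5.5}
$$
*The constant $C$ depends only on $\alpha$, $\beta$, $C_{\rm P}$ and $\gamma$, where $\gamma=\alpha$ in case (a).*

Before giving the proof, we derive the estimate in the whole space. Let $c^\varepsilon_\theta$ be the solution of (5.3) of least norm for $F=f_\theta$, and let $u_0^\varepsilon$ be the field with Floquet transform $\Pi_{\varepsilon\theta}c_\theta^\varepsilon$. This expression is measurable in $\theta$, because $I-\Pi_\kappa$ is a strong limit of finite-rank projections that are Borel in $\kappa$.

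**Theorem 5.4.** *Under either hypothesis of Theorem 5.3,*
$$
\|u^\varepsilon-u_0^\varepsilon\|_{L^2(\mathbb R^3,d\mu^\varepsilon)}\le C\varepsilon\|f\|_{L^2(\mathbb R^3,d\mu^\varepsilon)}.
$$
*In case (a), one may replace $u^\varepsilon_0$ by the solution $u_{\rm hom}$ of the homogenised equation of [4], that is, the equation on $\mathbb R^3$ with symbol $\mathfrak A_\theta+M_{\varepsilon\theta}$ and right-hand side $f$.*

*Proof.* For the first claim, square (5.5), integrate in $\theta$ and use Proposition 3.1.

In case (a), Lemma 5.2 shows that $u_{\rm hom}$ has Fourier transform $(\mathfrak A_\theta+I)^{-1}\widehat f(\theta)$. Since $\int_Qf_\theta=\widehat f(\theta)$, formula (3.1) shows that the Fourier transform of $u_0^\varepsilon$ is the same function, cut off to $\varepsilon^{-1}Q'$. Now $\widehat f(\theta)\in\theta^\perp$, and $\mathfrak A_\theta\ge\alpha|\theta|^2$ on its invariant subspace $\theta^\perp$. Outside $\varepsilon^{-1}Q'$ we have $|\theta|\ge\pi/\varepsilon$, so
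$$
\|u_{\rm hom}-u_0^\varepsilon\|_{L^2(\mathbb R^3)}\le(1+\alpha\pi^2\varepsilon^{-2})^{-1}\|f\|_{L^2(\mathbb R^3)}\le C\varepsilon\|f\|_{L^2(\mathbb R^3)}.\qquad∎
$$

## 6. Proof of Theorem 5.3

By Lemma 5.2, (a) implies (b) with $\gamma=\alpha$, so we assume (b). Write $u=u_\theta^\varepsilon$, $c=c_\theta^\varepsilon$, and
$$
u_0=\Pi_\kappa c,\qquad \xi=i\theta\times c,\qquad n=N\xi,\qquad \sigma=A(\xi+\operatorname{curl}n).
$$
Since $u_0\in c+G_\kappa$, (2.1) makes $u_0$ an element of $W$ with $Tu_0=\xi$.

**Step 1: bounds on the homogenised solution.** Taking $d=c$ in (5.4) gives $\gamma|\xi|^2+\|u_0\|^2\le\|F\|\|u_0\|$. Thus $\|u_0\|\le\|F\|$ and $\gamma|\xi|^2\le\|F\|^2$.

For $\theta\neq0$, take next as $d$ the component of $c$ orthogonal to $\theta$. Then $i\theta\times d=\xi$ and $|d|=|\xi|/|\theta|$, so
$$
\gamma|\xi|^2\le|(F-u_0,\Pi_\kappa d)|\le2\|F\|\,|\xi|/|\theta|.
$$
Hence $(1+|\theta|)|\xi|\le C\|F\|$ for every $\theta$, and (5.1) yields
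$$
\|u_0\|+(1+|\theta|)\bigl(\|n\|+\|\sigma\|\bigr)\le C\|F\|. \tag{6.1}
$$

**Step 2: the residual.** Put
$$
r=i\theta\times\sigma+u_0-F .
$$
By (6.1), $\|r\|\le C\|F\|$. By (5.1), $\sigma$ is orthogonal to all curls, so
$$
(r,v)=(\sigma,Tv)+(u_0-F,v)\qquad\forall v\in W. \tag{6.2}
$$
For $v\in G_\kappa$ the right-hand side vanishes, because $Tv=0$ and $u_0,F\perp G_\kappa$. Moreover, $\int_Qr=0$, which is exactly equation (5.3). Thus $r\perp\mathbb C^3+G_\kappa$, and (4.2) gives
$$
|(r,v)|\le\|r\|\operatorname{dist}(v,\mathbb C^3+G_\kappa)\le C\varepsilon\|F\|\,\|Tv\|\qquad\forall v\in W. \tag{6.3}
$$

**Step 3: the energy estimate.** The error $w=u_0+\varepsilon n-u$ belongs to $W$, and
$$
Tw=\xi+\operatorname{curl}n+i\varepsilon\theta\times n-Tu .
$$
By (2.2) and (6.2),
$$
b(w,w)=(r,w)+\varepsilon\bigl(A(i\theta\times n),Tw\bigr)+\varepsilon(n,w).
$$
Applying (6.3) to the first term and (6.1) to the other two, we obtain
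$$
\alpha\|Tw\|^2+\|w\|^2\le C\varepsilon\|F\|\bigl(\|Tw\|+\|w\|\bigr).
$$
Hence $\|w\|+\|Tw\|\le C\varepsilon\|F\|$. The two differences in (5.5) are $\varepsilon n-w$ and $i\varepsilon\theta\times n-Tw$, so one more use of (6.1) completes the proof. ∎

## 7. Further developments: non-invertible homogenised matrices

The matrix $M_0$ can be singular. For the area measure on one coordinate plane, for instance, it is the projection onto that plane. The next result covers such cases. It also shows that (4.1) alone yields (5.5) at every pair $(\varepsilon,\theta)$ where the formula of [4] for $c^\varepsilon_\theta$ makes sense.

**Proposition 7.1.** *If (4.1) holds and $M_0\ne0$, then the conclusion of Theorem 5.3 holds with $\gamma=\alpha$. Under (4.1), one has $M_0\neq0$ as soon as $\mathfrak A_\theta+M_{\varepsilon\theta}$ is invertible for one pair $\varepsilon>0$, $\theta\in\varepsilon^{-1}Q'$.*

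*Proof.* By Lemma 5.2, $M_0$ is an orthogonal projection. It is real, because $G_0$ is invariant under conjugation. Let $V$ and $Z$ be its range and kernel in $\mathbb R^3$. Then $Z\subset G_0$, and
$$
\int_Q\partial_a\psi=0\qquad\forall a\in V,\ \psi\in C_\#^\infty. \tag{7.1}
$$

We first show that for each $z\in Z$ there are $\psi_m\in C_\#^\infty$ with $\|\psi_m\|\to0$ and $\|\nabla\psi_m-z\|\to0$. By scaling, assume that $z\in Q'$ and $C_{\rm P}|z|\le1/2$. Fix a unit vector $a\in V$, and choose trigonometric polynomials $\psi_m$ with $\nabla\psi_m\to z$.

By (7.1), the exponentials $e_{2\pi k}$ with $k\cdot a\ne0$ are orthogonal to those with $k\cdot a=0$. Deleting the former from $\psi_m$ therefore does not increase $\|\nabla\psi_m-z\|$. So we may assume that $\partial_a\psi_m=0$, and also that $\int_Q\psi_m=0$.

The field $v=(1-i\psi_m)a$ is then orthogonal to $G_z$, by (7.1) and $a\cdot z=0$. Moreover, $\operatorname{curl}_zv=\bigl(i(z-\nabla\psi_m)+\psi_mz\bigr)\times a$. Thus (4.1) with $\kappa=z$ gives
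$$
\|\psi_m\|\le C_{\rm P}\|z-\nabla\psi_m\|+\tfrac12\|\psi_m\|,
$$
and $\|\psi_m\|\to0$ follows.

For smooth periodic $\varphi$ and $\phi$, and any $\kappa\in\mathbb R^3$, we now have
$$
\nabla_\kappa\Bigl(\psi_m\varphi-\int_Q\psi_m\varphi\Bigr)\to\varphi z,\qquad \bigl(\psi_m\phi,\operatorname{curl}(\psi_m\phi)\bigr)\to(0,z\times\phi).
$$
Hence $\varphi z\in G_\kappa$, and the pair $(0,z\times h)$ lies in $W$ for every $h\in L^2$. It follows that neither $G_\kappa$ nor the set of pairs $(v,\operatorname{curl}_\kappa v)$ changes when $z$ is added to $\kappa$. It also follows that $\Pi_\kappa z=0$, and that $I+\operatorname{curl}N$ and $A^{\rm hom}$ annihilate $z\times d$ for all $d\in\mathbb C^3$.

We may therefore replace $\theta$ and $c$ by $M_0\theta$ and $M_0c$. This preserves the pair $(u,Tu)$, the inequality (4.2) at $\kappa=\varepsilon\theta$, the equation (5.4), and both sides of (5.5).

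After the replacement, $\xi=i\theta\times c$ is a linear combination of vectors $a\times a'$ with $a,a'\in V$. These are orthogonal to all curls, by (7.1) and the identity
$$
\operatorname{curl}\phi\cdot(a\times a')=\partial_a(\phi\cdot a')-\partial_{a'}(\phi\cdot a).
$$
So $A^{\rm hom}\xi\cdot\xi\ge\alpha|\xi|^2$ by (5.2). Steps 1–3 of Section 6 use positivity only for this $\xi$, and (4.2) only for this $\kappa$. They therefore apply unchanged.

The last assertion is clear if $\theta=0$. If $\theta\neq0$, then $\operatorname{curl}_\kappa\theta=0$, so (4.1) shows that $\Pi_\kappa\theta$ equals the constant $p=M_\kappa\theta=(\mathfrak A_\theta+M_\kappa)\theta\ne0$. For $\psi$ of zero mean, $(p,\nabla\psi)=(p,\nabla_\kappa\psi)=0$. Hence $M_0p=p$. ∎

## Appendix: Validity of (4.2) for a singular measure

Let $\mu$ be one third of the area measure on the union of the planes $\{y_j\in\mathbb Z\}$, $j=1,2,3$. Write $S_j=\{y\in[0,1]^3:y_j=0\}$, and let $\mathbf e_j$ be the coordinate vectors.

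**Proposition A.1.** *This measure satisfies hypothesis (b) of Theorem 5.3 with $\gamma=\alpha/3$. It does not satisfy (4.1).*

The second assertion contradicts the claim of [4, Appendix B] for this measure. By the first, the estimate (5.5) holds for it nevertheless.

*Proof.* It suffices to prove (4.2) for $v=\phi\in[C_\#^\infty]^3$. Note that $\nabla_\kappa\psi\in\mathbb C^3+G_\kappa$ for every $\psi\in C_\#^\infty$, whatever its mean.

*Edges.* For $\kappa\in Q'$, the numbers $s_j=\int_0^1e^{i\kappa_jt}dt$ satisfy $|s_j|\ge2/\pi$. Set
$$
d_j=\frac1{s_j}\int_0^1e^{i\kappa_jt}\phi_j(t\mathbf e_j)\,dt,\qquad \psi_j(t)=e^{-i\kappa_jt}\int_0^te^{i\kappa_js}\bigl(\phi_j(s\mathbf e_j)-d_j\bigr)ds .
$$
Each $\psi_j$ is smooth, 1-periodic and zero at the integers. With $\psi(y)=\sum_j\psi_j(y_j)$, the field $U=e_\kappa(\phi-d-\nabla_\kappa\psi)$ therefore has zero tangential component on every edge of the cube. Also,
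$$
\operatorname{curl}U=e_\kappa(\operatorname{curl}_\kappa\phi-i\kappa\times d).
$$
By Stokes' theorem, $(\operatorname{curl}U)_3$ has zero integral over $S_3$. Hence $|s_1s_2|\,|(\kappa\times d)_3|\le\|\operatorname{curl}_\kappa\phi\|_{L^2(S_3)}$, and
$$
\|(\operatorname{curl}U)_3\|_{L^2(S_3)}\le(1+\pi^2/4)\|\operatorname{curl}_\kappa\phi\|_{L^2(S_3)}. \tag{A.1}
$$

*Faces.* On $S_3$, expand
$$
U_1=\sum_{k,l\ge0}a_{kl}\cos\pi ky_1\sin\pi ly_2,\qquad U_2=\sum_{k,l\ge0}b_{kl}\sin\pi ky_1\cos\pi ly_2,
$$
with $a_{k0}=b_{0l}=0$. Integration by parts, using the conditions on the edges, gives
$$
(\operatorname{curl}U)_3=\pi\sum_{k,l\ge0}(kb_{kl}-la_{kl})\cos\pi ky_1\cos\pi ly_2 .
$$
Subtracting a multiple of $\nabla(\sin\pi ky_1\sin\pi ly_2)$ removes the component of $(a_{kl},b_{kl})$ along $(k,l)$. What remains has length at most $|kb_{kl}-la_{kl}|$. Thus the distance in $L^2(S_3)$ from $U$ to the set
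$$
\bigl\{(\partial_1p,\partial_2p,q):\ p,q\in C_0^\infty((0,1)^2)\bigr\}
$$
is at most $\pi^{-1}\|(\operatorname{curl}U)_3\|_{L^2(S_3)}$.

Take $\chi\in C_0^\infty(-\frac12,\frac12)$ equal to 1 near zero, and let $\varphi$ be the periodic extension of $\overline e_\kappa\chi(y_3)(p+y_3q)$. Then $e_\kappa\nabla_\kappa\varphi$ equals $(\partial_1p,\partial_2p,q)$ on $S_3$ and vanishes on $S_1\cup S_2$. The three faces can therefore be treated independently, and (A.1) gives (4.2) with $C_{\rm P}=\pi^{-1}+\pi/4$.

*Positivity.* By periodicity, $(\operatorname{curl}v)_j$ has zero integral over $S_j$ for all $v\in W$. Hence $|\xi_j|\le\|\xi+\operatorname{curl}N\xi\|_{L^2(S_j)}$, and (5.2) gives $A^{\rm hom}\ge(\alpha/3)I$.

*Failure of (4.1).* The field $\tau$ equal to $\mathbf e_1$ on $S_2\cup S_3$ and to zero on $S_1$ is orthogonal to $G_0$, and $(c,\tau)=2c_1/3$ for $c\in\mathbb C^3$. By symmetry, no nonzero constant lies in $G_0$, so $M_0$ is invertible. Since $\mu$ is not the Lebesgue measure, Lemma 5.2 rules out (4.1). ∎
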